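\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoi}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dz}{\mathcal{D}\langle z\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\UV}{\mathcal{U}_V}
\newcommand{\EV}{\mathcal{E}_V}
\newcommand{\Vb}{\overline{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lm}{lm}

\begin{document}

\title[The Gr\"obner fan and Krull's theorem]{Bernstein-Sato polynomials and the analytic Gr\"obner fan: a short proof by using Krull's theorem}
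\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
R.~Bahloul showed that the analytic Gr\"obner fan of a $\D$-module gives the finiteness result needed in C.~Sabbah's construction of Bernstein-Sato polynomials for several analytic functions. We deduce Bahloul's main theorem in one page from the definition of the fan and Krull's intersection theorem, with no standard basis and no division theorem. We also give a short proof of his explicit bound for two functions.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $f_1,\ldots,f_p$ be nonzero convergent power series in $x=(x_1,\ldots,x_n)$, let $s=(s_1,\ldots,s_p)$ be indeterminates and let $v\in\N^p\smallsetminus\{0\}$. Write $\D_n$ for the ring of differential operators over $\C\{x\}$. A Bernstein-Sato polynomial is an element $b\in\C[s]$ such that
\[(\star)\qquad b(s)f^s\in\D_n[s]f^{s+v},\qquad f^s=f_1^{s_1}\cdots f_p^{s_p}.\]
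For one function, a nonzero $b$ was found by I.~N.~Bernstein \cite{bernstein} in the polynomial case, and by J.-E.~Bj\"ork \cite{bjork} and M.~Kashiwara \cite{kashiwara} in the analytic case. For several analytic functions the result is due to C.~Sabbah \cite{sabbah1,sabbah2}; see also A.~Gyoja \cite{gyoja}. Sabbah's argument uses an ``adapted fan'', whose original construction had a gap. R.~Bahloul \cite{bahloul} completed the argument by means of the analytic Gr\"obner fan of A.~Assi, F.~J.~Castro-Jim\'enez and M.~Granger \cite{acg}. Castro-Jim\'enez and Granger \cite{cg} then proved that this fan has the flatness property which Sabbah required. These two proofs are the ones to which D.~Davis and R.~Yang refer in their recent work \cite{dy}. Both use the analytic division theorem of \cite{acg} and a standard basis common to all the forms in a cone.

Our purpose is to prove Bahloul's main theorem without these two tools. We first explain where it enters Sabbah's argument.

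Put $\cO=\C\{x,t\}$ with $t=(t_1,\ldots,t_p)$, and let $\D=\D_{n+p}$ be the ring of differential operators over $\cO$. We give the monomial $x^\alpha t^\mu\partial_x^\beta\partial_t^\nu$ the \emph{weight} $\nu-\mu\in\Z^p$. The weights of an operator are those of its monomials. For $w\in\Z^p$, the $\cO$-module $V_w(\D)$ consists of the operators whose weights $u$ all satisfy $u_j\le w_j$ for $j=1,\ldots,p$.

Let $I$ be any left ideal of $\D$, let $M=\D/I$, and let $V_w(M)$ be the image of $V_w(\D)$. Write $V_j$ for the linear form $u\mapsto u_j$ and put $\UV=\sum_j\R_{\ge0}V_j$. If $\sigma\subset\UV$ is a convex rational polyhedral cone, not necessarily closed, $\cL(\sigma)$ is the set of primitive generators of the extremal rays of its closure $\bar\sigma$. For $L\in\UV$ and for such a cone, define
\begin{gather*}
V^L_k(M)=\sum_{L(u)\le k}V_u(M),\qquad
\Vb_w(M)=\bigcap_{L\in\UV}V^L_{L(w)}(M),\\
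{}^\sigma V_w(M)=\sum_{\substack{L(u)\le L(w)\\ \text{for all }L\in\cL(\sigma)}}V_u(M),
\end{gather*}
where $u$ runs over $\Z^p$.

To obtain $(\star)$ one takes $M=\D f^s$, on which $s_j$ acts as $-\partial_{t_j}t_j$ (B.~Malgrange \cite{malgrange}). There are then two steps.
\begin{description}
\item[Step 1] Each nonzero integral form $L\in\UV$ has a nonzero polynomial $b_L$ in one variable such that $b_L(L(s)-k)V^L_k(M)\subset V^L_{k-1}(M)$ for all $k\in\Z$ \cite[th.~3.1.1]{sabbah1}.
\item[Step 2] There are a finite set $\cL\subset\UV$ of nonzero integral forms and a vector $\kappa\in\N^p$ such that, for all $w$,
\[\text{(a)}\quad \Vb_w(M)=\bigcap_{L\in\cL}V^L_{L(w)}(M),\qquad
\text{(b)}\quad \Vb_w(M)\subset V_{w+\kappa}(M).\]
\end{description}
The product of the $b_L(L(s)-k)$, for $L\in\cL$ and $-L(v+\kappa)<k\le0$, then sends $f^s$ into $\Vb_{-v-\kappa}(M)\subset V_{-v}(M)$, and this is $(\star)$.

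Let $\EV$ be the Gr\"obner fan of the homogenization of $I$, restricted to $\UV$ (see \ref{sub:fan}). We prove the following two theorems of \cite{bahloul}, for an arbitrary left ideal $I$.

\begin{theoi}\label{theo1}
Let $\sigma$ be a cone of $\EV$ and let $w\in\Z^p$. Then
\[{}^\sigma V_w(M)=\bigcap_{L\in\cL(\sigma)}V^L_{L(w)}(M).\]
\end{theoi}

This gives (a) with $\cL=\bigcup_\sigma\cL(\sigma)$, because ${}^\sigma V_w(M)\subset V^L_{L(w)}(M)$ for every $L\in\sigma$. Sabbah showed that (b) follows as well. As in \cite{bahloul}, that deduction and step~1 are left to \cite{sabbah1}; neither is used below. For two functions, (b) has an explicit form.

\begin{theoi}\label{theo2}
Let $p=2$, and let $\kappa^1\in\N$ be the integer obtained from the standard bases of the cones of $\EV$ by formula \eqref{eq:kappa}. Then, for all $w\in\Z^2$,\footnote{This is Theorem 2 bis of \cite{bahloul}, the precise form of Theorem 2 there. The introduction of that paper prints the shift on the other side.}
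\[\Vb_w(M)\subset V_{w+(\kappa^1,0)}(M).\]
\end{theoi}

The simplifications are the following.
\begin{itemize}
\item In \cite{bahloul}, theorem \ref{theo1} is proved by building a monomial order for each ray of $\sigma$, carrying the reduced standard basis over to these orders, and dividing repeatedly so as to lower the order along one ray without raising it along the others. We treat all the rays at once, inside a free $\cO$-module of finite rank. We use only that $\sigma$ is convex and that the graded ideal is constant on it. No monomial order is chosen, and no convergence has to be proved.
\item For theorem \ref{theo2} we keep Bahloul's passage from $V_1$ to $V_2$ through the successive cones. In each cone, his iteration and its estimates are replaced by cutting one standard expression into two parts.
\end{itemize}

Our model for theorem \ref{theo1} is a known fact about polynomial rings: the standard monomials of a Gr\"obner cone form a basis adapted to all the weight filtrations of that cone. See K.~Kaveh and C.~Manon \cite[\S3]{km}. The contradiction which ends the proof of lemma \ref{lem:key} is the one used there. Replacing a convergent division by Krull's theorem is a familiar device in local algebra, and the idea of approaching a boundary form from inside the cone appears in \cite[prop.~2.1]{bahloul}.

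Section \ref{sec:recalls} fixes the notation. Theorem \ref{theo1} is proved in section \ref{sec:proof1} and theorem \ref{theo2} in section \ref{sec:proof2}.

\section{Recalls and preliminary remarks}\label{sec:recalls}

\subsection{Orders and initial forms}

Let $F_d\subset\D$ be the set of operators of degree at most $d$ in the derivations. It is a free $\cO$-module of finite rank. For $L\in\UV$ and $P\in F_d$, let $\ord^L(P)$ be the largest value of $L$ on the weights of $P$, and let $\ini_L(P)$ be the sum of the terms of $P$ at which this value is reached. We put $\ord^L(0)=-\infty$ and $\ini_L(0)=0$. We call $P$ \emph{$L$-homogeneous} if $P=\ini_L(P)$.

These definitions make sense. Any subseries of a convergent power series is convergent. Moreover the weights occurring in $F_d$ lie in $(d,\ldots,d)-\N^p$, and on this set $L$ takes only finitely many values above any given bound. In particular, \emph{$\ord^L$ is bounded above on $F_d$, and a strictly decreasing sequence of its values tends to $-\infty$.}

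For $L,\Lambda\in\UV$ and $\eps>0$ we have
\begin{equation}\label{eq:sub}
\ord^{L+\eps\Lambda}(P)\le\ord^L(P)+\eps\ord^\Lambda(P),
\end{equation}
with equality if $P$ is $\Lambda$-homogeneous.

Let $\fm$ be the maximal ideal of $\cO$. Let $\Lambda\in\UV$ be nonzero, with largest coefficient $\lambda$. Since $\Lambda(\nu-\mu)\ge-\lambda|\mu|$, we have, for $P\in F_d$ and $e\in\N$,
\begin{equation}\label{eq:small}
\ord^\Lambda(P)\le-\lambda e\ \Longrightarrow\ P\in\fm^eF_d.
\end{equation}
Krull's intersection theorem \cite[cor.~10.19]{am} states that $\bigcap_e\fm^eK=0$ for every finitely generated module $K$ over a Noetherian local ring with maximal ideal $\fm$. Taking $K=F_d/E$, we get
\begin{equation}\label{eq:krull}
\bigcap_{e\ge0}(E+\fm^eF_d)=E\quad\text{for every $\cO$-submodule $E\subset F_d$.}
\end{equation}

\subsection{Homogenization and Gr\"obner fan}\label{sub:fan}

The ring $\Dz$ is obtained from $\D$ by adding a central variable $z$ of weight $0$ and replacing the relations $[\partial,c]=\partial(c)$ by $[\partial,c]=\partial(c)z$. It is graded by the total degree in $z$ and the derivations. The homogenization $h(P)$ of $P\in\D$ is formed by multiplying each term by the power of $z$ which brings its degree to $\deg P$. The left ideal $h(I)$ is generated by the $h(P)$ with $P\in I$.

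Orders and initial forms are defined in $\Dz$ as above. Multiplication respects weights, so for $L\in\UV$ the graded ring $\gr^L(\Dz)$ is a subring of $\Dz$. Its ideal $\gr^L(h(I))$ is the linear span of the $\ini_L(H)$ with $H\in h(I)$.

Two forms in $\UV$ are equivalent if they give the same ring $\gr^L(\Dz)$ and the same ideal $\gr^L(h(I))$. By definition, $\EV$ is the set of equivalence classes. By \cite{acg} these are finitely many convex rational polyhedral cones, as the statement of theorem \ref{theo1} presupposes.

We shall use this definition one degree at a time. Let $G^L_d\subset F_d$ be the linear span of the $\ini_L(A)$ with $A\in I\cap F_d$.
\begin{itemize}
\item[(G1)] \emph{Every $L$-homogeneous component of an element of $G^L_d$ is of the form $\ini_L(A)$ with $A\in I\cap F_d$.} Indeed, a nonzero linear combination of initial forms of the same order is the initial form of the corresponding combination of operators.
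\item[(G2)] \emph{The space $G^L_d$ is the same for all $L$ in a cone of $\EV$.} Indeed, setting $z=1$ identifies the part of degree $d$ of $\Dz$ with $F_d$ and preserves weights. It identifies the part of degree $d$ of $h(I)$ with $I\cap F_d$, and hence that of $\gr^L(h(I))$ with $G^L_d$.
\end{itemize}
Finally, if $\Lambda$ lies in the relative interior of a convex cone $\sigma$, then
\begin{equation}\label{eq:convex}
L+\eps\Lambda\in\sigma\quad\text{for all $L\in\bar\sigma$ and $\eps>0$.}
\end{equation}

\subsection{Standard bases}

This paragraph is not used in the proof of theorem \ref{theo1}. We need it for theorem \ref{theo2}, whose constant is defined by standard bases.

To each $L\in\UV$, \cite{acg} attaches a total order $<^h_L$ on the monomials of $\Dz$. It compares first the degrees and then the $L$-orders; the rule for breaking ties will not matter. We quote the following results of \cite{acg}, which are also recalled in \cite[\S\S1.2--1.3]{bahloul}. In (i) and (ii), monomials are multiplied as if the variables commuted.

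\begin{theo}[\cite{acg}]\label{theo:acg}
Let $\sigma\in\EV$ and $L\in\sigma$. The minimal reduced standard basis $Q_1,\ldots,Q_r$ of $h(I)$ for $<^h_L$ consists of homogeneous operators. Neither the $Q_j$ nor their leading monomials $\lm(Q_j)$ depend on $L\in\sigma$. Every homogeneous $H\in\Dz$ has a unique expression $H=\sum_jq_jQ_j+R$ in $\Dz$ such that
\begin{itemize}
\item[(i)] the product of $\lm(Q_j)$ with a monomial of $q_j$ is never a multiple of an $\lm(Q_i)$ with $i<j$;
\item[(ii)] no monomial of $R$ is a multiple of an $\lm(Q_j)$.
\end{itemize}
The $L$-orders of $R$ and of the $q_jQ_j$ are at most $\ord^L(H)$, and $R=0$ if $H\in h(I)$.
\end{theo}

Conditions (i) and (ii) do not involve $L$, so one expression serves for the whole cone. Let $\omega^j$ be the weight of $\lm(Q_j)$. Then, for all $L\in\bar\sigma$,
\begin{equation}\label{eq:div}
\begin{gathered}
\ord^L(Q_j)=L(\omega^j),\\
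\ord^L(q_j)+L(\omega^j)\le\ord^L(H),\qquad \ord^L(R)\le\ord^L(H).
\end{gathered}
\end{equation}
For $L\in\sigma$ this holds because $Q_j$ is homogeneous and orders add in a product. Each assertion is a family of inequalities $L(u)\le\ord^L(B)$, where $B$ is $\lm(Q_j)$ or $H$. For $L\in\bar\sigma$, write these inequalities for the form $L+\eps\Lambda$ of \eqref{eq:convex}, apply \eqref{eq:sub}, and let $\eps$ tend to $0$.

\section{Proof of theorem \ref{theo1}}\label{sec:proof1}

If $\sigma=\{0\}$, both sides are equal to $M$. Fix a cone $\sigma\ne\{0\}$ of $\EV$. The next lemma replaces an operator, modulo $I$, by a formal sum which is optimal for all the forms of $\bar\sigma$ at once.

\begin{lem}\label{lem:key}
Let $P\in F_d$ and put $N=I\cap F_d$. There are $R_0,R_1,\ldots\in F_d$ with the following properties.
\begin{itemize}
\item[(i)] For each $e$, we have $P-(R_0+\cdots+R_{l-1})\in N+\fm^eF_d$ when $l$ is large.
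\item[(ii)] $\ord^L(R_k)\le\ord^L(P')$ for all $k$, all $L\in\bar\sigma$ and all $P'\in P+N$.
\end{itemize}
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of theorem \ref{theo1}]
The inclusion $\subset$ follows from the definitions. Let $m$ belong to the right hand side. For each $L\in\cL(\sigma)$ it has a representative $P_L\in\D$ with $\ord^L(P_L)\le L(w)$. Choose $d$ such that $F_d$ contains these finitely many operators, and apply the lemma to one of them, which we call $P$.

Let $W$ be the $\cO$-module generated by the monomials of $F_d$ whose weight $u$ satisfies $L(u)\le L(w)$ for all $L\in\cL(\sigma)$. Its image in $M$ lies in ${}^\sigma V_w(M)$. By (ii), applied to each $P_L$, all the monomials of $R_k$ belong to $W$. Truncating the coefficients of $R_k$ gives $R_k\in W+\fm^eF_d$ for every $e$. By (i), $P\in N+W+\fm^eF_d$ for every $e$. Hence $P\in N+W$ by \eqref{eq:krull}, and $m\in{}^\sigma V_w(M)$.
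\end{proof}

\begin{proof}[Proof of lemma \ref{lem:key}]
Let $G$ be the common value of the $G^L_d$ for $L\in\sigma$, given by (G2). Choose $\Lambda$ in the relative interior of $\sigma$ such that every $u\in\Z^p$ with $\Lambda(u)=0$ is annihilated by all of $\sigma$. This excludes only countably many hyperplanes of the linear span of $\sigma$. Then $\Lambda\ne0$, and a $\Lambda$-homogeneous operator is $L$-homogeneous for every $L\in\sigma$.

Starting from $S_0=P$, define $R_k$ and $S_{k+1}$ in $F_d$ as follows.
\begin{itemize}
\item If $\ini_\Lambda(S_k)\in G$, use (G1) to write it as $\ini_\Lambda(A)$ with $A\in N$. Put $R_k=0$ and $S_{k+1}=S_k-A$.
\item Otherwise, put $R_k=\ini_\Lambda(S_k)$ and $S_{k+1}=S_k-R_k$.
\end{itemize}
For every $l$ we have
\[P\equiv R_0+\cdots+R_{l-1}+S_l\pmod N.\]
The $\Lambda$-order of $S_l$ decreases strictly as long as $S_l\ne0$, so it tends to $-\infty$. With \eqref{eq:small}, this proves (i).

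The nonzero $R_k$ are $\Lambda$-homogeneous, have distinct $\Lambda$-orders, and do not belong to $G$. By (G1) it follows that
\begin{equation}\label{eq:notinG}
\text{no nonempty finite sum of distinct nonzero $R_k$ belongs to $G$.}
\end{equation}

Suppose that (ii) fails, so that $\ord^L(P')<\ord^L(R_k)$ for some $k$, $L$ and $P'$. Put $L'=L+\eps\Lambda$, which lies in $\sigma$ by \eqref{eq:convex}. Inequality \eqref{eq:sub} is an equality for $R_k$, so we can fix $\eps>0$ small enough that
\[\ord^{L'}(P')<\ord^{L'}(R_k).\]
Since $\ord^L$ is bounded above on $F_d$, \eqref{eq:sub} also shows that $\ord^{L'}(S_l)$ tends to $-\infty$. Fix $l>k$ with $\ord^{L'}(S_l)<\ord^{L'}(R_k)$, and consider
\[B=R_0+\cdots+R_{l-1}+(S_l-P')\in N.\]
The $R_j$ are $L'$-homogeneous, no two of them share a monomial, and $S_l-P'$ has smaller $L'$-order than $R_k$. Therefore $\ini_{L'}(B)$ is the sum of those $R_j$, $j<l$, whose $L'$-order is maximal. But $\ini_{L'}(B)\in G^{L'}_d=G$, which contradicts \eqref{eq:notinG}.
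\end{proof}

\begin{rem}\label{rem:effective}
If one allows theorem \ref{theo:acg}, a single division computes a representative of $m$ as in theorem \ref{theo1}. Homogenize all the $P_L$ to the same degree $d$. The results differ by elements of $h(I)$, so they have the same remainder $R$. By \eqref{eq:div}, the representative $R_{|z=1}$ of $m$ has $L$-order at most $\ord^L(P_L)\le L(w)$ for every $L\in\cL(\sigma)$. Thus the constructive content of \cite{bahloul} is retained.
\end{rem}

\section{Proof of theorem \ref{theo2}}\label{sec:proof2}

Here $p=2$. We order the rays of $\UV$ by slope, from $V_1$ to $V_2$. Let $\sigma\in\EV$ have dimension $2$, let $\cL(\sigma)=\{L_1,L_2\}$ with $L_1<L_2$, and let $Q_1,\ldots,Q_r$ be the standard basis attached to $\sigma$ by theorem \ref{theo:acg}. Bahloul's constants are
\begin{equation}\label{eq:kappa}
\kappa^1_\sigma=\max_j\big(\ord^{V_1}(Q_j)-\ord^{V_1}(\ini_{L_2}(Q_j))\big),\qquad
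\kappa^1=\max_{\dim\sigma=2}\kappa^1_\sigma,
\end{equation}
with $\kappa^1_\sigma=0$ if $I=0$.

\subsection{Crossing one cone}

Write $L_i=a_iV_1+b_iV_2$. We have $a_1b_2-a_2b_1>0$ and $(a_1b_2-a_2b_1)V_1=b_2L_1-b_1L_2$. So, for $u\in\Z^2$,
\begin{equation}\label{eq:sector}
L_1(u)\le0\le L_2(u)\ \Longrightarrow\ u_1\le0.
\end{equation}
By \eqref{eq:div}, $\omega^j$ maximizes both $L_1$ and $L_2$ among the weights of $Q_j$. Thus $\omega^j$ is a weight of $\ini_{L_2}(Q_j)$, and \eqref{eq:sector} applies to $u-\omega^j$ for every weight $u$ of $\ini_{L_2}(Q_j)$. This gives $\ord^{V_1}(\ini_{L_2}(Q_j))=\omega^j_1$, and hence
\begin{equation}\label{eq:spread}
\ord^{V_1}(Q_j)\le\omega^j_1+\kappa^1_\sigma.
\end{equation}
The following lemma plays the role of \cite[lemma 3.1]{bahloul}.

\begin{lem}\label{lem:cross}
Let $m\in\Vb_w(M)$ have a representative $P$ with $\ord^{L_1}(P)\le L_1(w)$. Then $m$ has a representative $T$ with
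\[\ord^{L_2}(T)\le L_2(w),\qquad
\ord^{V_1}(T)\le\max\{\ord^{V_1}(P),\,w_1+\kappa^1_\sigma\}.\]
\end{lem}

\begin{proof}
Theorem \ref{theo1}, or remark \ref{rem:effective}, gives a representative $P'$ of $m$ with $\ord^{L_i}(P')\le L_i(w)$ for $i=1,2$. Write $h(P-P')=\sum_jq_jQ_j$ as in theorem \ref{theo:acg}. By \eqref{eq:div}, every weight $u$ of $q_j$ satisfies $L_1(u+\omega^j)\le L_1(w)$.

Split $q_j=q_j'+q_j''$, where $q_j'$ collects the terms whose weight $u$ satisfies $L_2(u+\omega^j)>L_2(w)$. Setting $z=1$ is a ring homomorphism which maps $h(I)$ into $I$ and does not increase orders. So the operator
\[T=P-\sum_j(q_j'Q_j)_{|z=1}=P'+\sum_j(q_j''Q_j)_{|z=1}\]
represents $m$. Since $\ord^{L_2}(Q_j)=L_2(\omega^j)$, the second expression gives $\ord^{L_2}(T)\le L_2(w)$.

If $u$ is a weight of $q_j'$, then \eqref{eq:sector} applies to $u+\omega^j-w$ and gives $u_1+\omega^j_1\le w_1$. By \eqref{eq:spread}, $\ord^{V_1}(q_j'Q_j)\le w_1+\kappa^1_\sigma$. The first expression now gives the bound on $\ord^{V_1}(T)$.
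\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of theorem \ref{theo2}]
The closures of the two-dimensional cones of $\EV$ cut the quadrant $\UV$ along rays with primitive generators $V_1=L_0<L_1<\cdots<L_q=V_2$. Let $m\in\Vb_w(M)$, and choose a representative $T_0$ with $\ord^{V_1}(T_0)\le w_1$. Apply lemma \ref{lem:cross} to these cones in turn. We obtain representatives $T_1,\ldots,T_q$ of $m$ with
\[\ord^{L_i}(T_i)\le L_i(w),\qquad \ord^{V_1}(T_i)\le w_1+\kappa^1.\]
For $i=q$ these inequalities say that $T_q\in V_{w+(\kappa^1,0)}(\D)$.
\end{proof}

\end{document}
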